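# Exact global rendezvous of underactuated rigid bodies with bounded one-sided thrust

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider rigid bodies in space, each with one body-fixed thruster and three torques. Each body measures only its own angular velocity and the relative positions and velocities of its neighbours, all in its own frame. Static feedback was known to bring such bodies within any prescribed positive distance of one another. We give an explicit $C^1$ static feedback that makes exact rendezvous globally asymptotically stable on every digraph with a globally reachable node. The thrust is nonnegative, thrust and torque obey arbitrary prescribed bounds, and the angular velocities tend to zero. The error is $O(1/t)$, and this exponent is optimal. If reversible thrust and permanent spin are allowed, a second feedback gives exponential rendezvous, even on switching digraphs.

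## 1. The problem and previous results

We consider $n\ge2$ bodies with dynamics

$$
\dot x_i=v_i,\quad m_i\dot v_i=u_iR_ie_3+m_ig,\quad \dot R_i=R_i\omega_i^\times,\quad J_i\dot\omega_i=(J_i\omega_i)\times\omega_i+\tau_i. \tag{1}
$$

Here $x_i,v_i,\omega_i\in\mathbb R^3$, $R_i\in SO(3)$, $m_i>0$, $J_i=J_i^\top>0$, and $g$ is constant. The inputs are the thrust $u_i\in\mathbb R$ and the torque $\tau_i\in\mathbb R^3$. This is the standard model of a quadrotor or a single-thruster spacecraft.

The sensing digraph has an edge $i\to j$ of weight $a_{ij}>0$ when body $i$ senses body $j$; otherwise $a_{ij}=0$. It is *rooted* if some node is reachable from every node. Following [2], a feedback is *local and distributed* if $(u_i,\tau_i)$ is a locally Lipschitz function of

$$
\omega_i\quad\text{and}\quad \big(R_i^\top(x_j-x_i),\,R_i^\top(v_j-v_i)\big)_{j:\,a_{ij}>0}.
$$

Thus there is no attitude measurement, common reference direction, communication, clock or controller memory. The question is whether such a feedback can make all relative positions and velocities tend to zero from every initial state.

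**Previous results.** Roza, Maggiore and Scardovi [1] solved the analogous problem for planar kinematic unicycles.

For (1), the best result I know is due to the same authors [2, Theorem 1]; see also their monograph [3]. It is global *practical* rendezvous: on a fixed rooted digraph, each positive tolerance can be reached with sufficiently large gains. The thrust takes both signs, and neither input is bounded. Remark 1 of [2] explains why the result is not asymptotic: near rendezvous, the attitude loop becomes too slow to point the thruster.

Known asymptotic results assume more. Those for thrust-propelled vehicles in [4, 5, 6] use inertial-frame information or communication. The recent global result [7] concerns fully actuated bodies and uses relative attitudes, hybrid controller states and an undirected tree.

## 2. New results

Let $\sigma(t)=t$ for $0\le t\le1$ and $\sigma(t)=2-1/t$ for $t\ge1$. Define maps of $\mathbb R^3$, all vanishing at $0$, by

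$$
S(y)=\sigma(|y|)\frac y{|y|},\qquad \chi(y)=|S(y)|S(y),\qquad D(y)=|y|\Big(y+\tfrac12|y|e_1+\tfrac12\,y\times e_2\Big).
$$

All three are $C^1$, and $|S|<2$. Put

$$
X_i=\sum_ja_{ij}(x_j-x_i),\qquad Y_i=\sum_ja_{ij}(v_j-v_i).
$$

Given a torque bound $\bar\tau>0$ and a gain $\varepsilon>0$, the feedback is

$$
\boxed{
\begin{aligned}
p_i&=S\big(R_i^\top Y_i+\varepsilon^6\chi(R_i^\top X_i)\big),\\
u_i&=m_i\varepsilon^2|p_i|^{3/2},\\
\tau_i&=\tfrac{\bar\tau}2\,S\big(p_i-D(\omega_i/\varepsilon)\big).
\end{aligned}} \tag{2}
$$

It is $C^1$, local and distributed, and it does not involve the inertia matrices. We measure the error by

$$
\operatorname{err}=\max_{i,j}\max\{|x_i-x_j|,\,|v_i-v_j|,\,|\omega_i|\}.
$$

Rendezvous is *stable* if for every $\delta>0$ there is $\delta'>0$ such that $\operatorname{err}(0)\le\delta'$ implies $\operatorname{err}(t)\le\delta$ for all $t\ge0$.

**Theorem 1 (exact global rendezvous).** Fix a rooted weighted digraph, the masses and inertias, and any $\bar u,\bar\tau>0$. For all sufficiently small $\varepsilon>0$, feedback (2) has the following properties.

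1. $0\le u_i\le\bar u$ and $|\tau_i|\le\bar\tau$ everywhere.
2. Rendezvous is stable.
3. For every $A>0$ there is $C_A$ such that every solution with $\operatorname{err}(0)\le A$ satisfies
$$
|x_i-x_j|+|\omega_i|\le\frac{C_A}{1+t},\qquad |v_i-v_j|\le\frac{C_A}{(1+t)^2}
$$
for all $i,j$ and $t\ge0$.

No initial attitudes are excluded. With unit weights there are finitely many digraphs on $n$ nodes, so one value of $\varepsilon$ serves all the rooted ones.

**Theorem 2 (sharpness).**

1. If the digraph is not rooted, no local and distributed feedback gives $x_i-x_j\to0$ for all $i,j$ and all initial states.
2. Suppose a feedback with all $u_i\ge0$ makes rendezvous stable. Then there are no $\delta_0>0$ and $\beta\in L^1(0,\infty)$ such that $\operatorname{err}(0)\le\delta_0$ implies $\operatorname{err}(t)\le\beta(t)$ for all $t\ge0$.

In particular, with one-sided thrust the uniform $O(1/t)$ bound on the error cannot be improved to $O(t^{-1-\alpha})$ for any $\alpha>0$.

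The formulation in [2] allows reversible thrust and does not require $\omega_i\to0$. In that setting we obtain exponential convergence and can let the graph vary. Call nonnegative weights $a_{ij}(t)$ *admissible* if:

- they are bounded and piecewise continuous, with uniformly bounded variation on unit intervals;
- there are $T,\delta>0$ and a node that, for every $t$, is reachable from all nodes along edges with $\int_t^{t+T}a_{ij}\ge\delta$.

The first condition allows switching with a dwell time. The graph need not be rooted at any instant.

**Theorem 3 (spinning bodies).** Let the weights be admissible and put $e_*=(1,1,1)/\sqrt3$. For sufficiently small $\kappa>0$, and then sufficiently large $\Omega$, the feedback

$$
u_i=3m_i\,e_3\cdot R_i^\top(Y_i+\kappa X_i),\qquad \tau_i=\omega_i\times J_i\omega_i-J_i(\omega_i-\Omega e_*) \tag{3}
$$

gives, from every initial state,

$$
\mathcal E(t)\le C(1+A)^Ce^{-\mu t}\mathcal E(0).
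$$

Here $\mathcal E=\max_{i,j}(|x_i-x_j|+|v_i-v_j|)$ and $A=\max_i|\omega_i(0)-\Omega e_*|$. The constants $C,\mu>0$ do not depend on the initial state.

### The idea

The key idea comes from [1]. There, steering has a lower degree of homogeneity than propulsion, so it keeps its authority at every scale. An alignment term of degree one in the Lyapunov function then pays for the pointing error.

Here, when relative velocities have size $r$, we make relative positions and angular velocities of size $r^{1/2}$, torques of size $r$, and thrusts of size $r^{3/2}$. The attitude, velocity and position loops then run at rates $\varepsilon r^{1/2}$, $\varepsilon^2r^{1/2}$ and $\varepsilon^3r^{1/2}$. Their separation survives as $r\to0$.

The map $D$ resolves two further difficulties.

- The required angular velocity has size $|p_i|^{1/2}$, which is not Lipschitz in the measurements. Feedback (2) never computes it. It arises as the equilibrium of a quadratic damping term.
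- The steering laws in [1, 2] have an equilibrium where the vehicle points backwards, and there they rely on reversing the propulsion. Our steering field on the sphere has exactly one zero. This gives correct pointing on time average from every attitude.

The nested saturations are in the spirit of Teel [8].

## 3. The attitude loop

For $z=(z_1,\dots,z_n)\in(\mathbb R^3)^n$, write $\|z\|=\max_i|z_i|$ and $(Lz)_i=\sum_ja_{ij}(z_i-z_j)$. In Sections 3–5, $0<\varepsilon\le1$. Positive constants $c,C$ may change from line to line, and depend only on the weights, the inertias and $\bar\tau$.

### 3.1 The damping map

**Lemma 1.**

(a) $y\cdot D(y)\ge\frac12|y|^3$.

(b) $(D(y)-D(y'))\cdot(y-y')\ge\frac1{10}\max\{|y|,|y'|\}\,|y-y'|^2$.

(c) $D$ is bijective. Its inverse $\Lambda$ is smooth away from $0$ and positively homogeneous of degree $1/2$.

(d) Let $F(\nu)=\nu\times\Lambda(\nu)$ on the unit sphere $\mathbb S^2$. For every $\theta>0$ there is a smooth $h:\mathbb S^2\to\mathbb R$ with
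$$
dh_\nu(F(\nu))\le\theta-|\nu-e_3|.
$$

*Proof.* Part (a) follows from $y\cdot D(y)=|y|^3+\frac12|y|^2y_1$.

For $y\ne0$ and $\nu=y/|y|$, differentiation gives

$$
z\cdot D'(y)z=|y|\Big(|z|^2+(\nu\cdot z)^2+(\nu\cdot z)\big(e_1+\tfrac12\nu\times e_2\big)\cdot z\Big)\ge\tfrac7{16}|y||z|^2,
$$

since $|e_1+\frac12\nu\times e_2|\le\frac32$. If $|y|\ge|y'|$, then $|(1-t)y+ty'|\ge(1-2t)|y|$ for $0\le t\le\frac12$. The mean norm along the segment is therefore at least $|y|/4$. Integration proves (b).

By (b), $D$ is injective. By (a), homogeneity and the derivative bound, it is a proper local diffeomorphism of the connected set $\mathbb R^3\setminus\{0\}$ to itself. Hence it is onto, and (c) follows.

For (d), we first find the zeros of $F$. If $F(\nu)=0$, the unit vector $b=\Lambda(\nu)/|\Lambda(\nu)|$ is parallel to $D(b)$. Hence

$$
e_1+b\times e_2=(1-b_3,\,0,\,b_1)=\lambda b
$$

for some $\lambda$. The scalar product with $b$ gives $\lambda=b_1$. Thus $1-b_3=b_1^2$ and $b_1(1-b_3)=0$, so $b=e_3$. Since $D(e_3)=e_3$, the field $F$ has exactly one zero, namely $e_3$.

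The flow $\varphi_t$ of $F$ has no nonconstant periodic orbit, because each of the two discs bounded by such an orbit would contain a zero. By the Poincaré–Bendixson theorem, a recurrent point of a smooth flow on $\mathbb S^2$ is fixed or periodic [9, §14.1]. By Poincaré recurrence, the point mass at $e_3$ is therefore the only invariant probability measure.

Put $m(\nu)=|\nu-e_3|^2$. Then $T^{-1}\int_0^Tm(\varphi_t\nu)\,dt\to0$ uniformly in $\nu$. Otherwise a weak limit of orbit averages would be a second invariant probability measure. Choose $T$ so that these averages are at most $\theta^2$, and set

$$
h(\nu)=\frac1{2\theta}\int_0^T\Big(1-\frac tT\Big)m(\varphi_t\nu)\,dt.
$$

Integration by parts gives $dh_\nu(F(\nu))\le(\theta^2-m(\nu))/(2\theta)\le\theta-|\nu-e_3|$. ∎

### 3.2 The closed loop

The inputs are bounded and the gyroscopic term does no work, so solutions exist for all $t\ge0$. Define

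$$
w_i=\varepsilon^6\chi(X_i),\qquad s_i=Y_i+w_i,\qquad \xi_i=\omega_i/\varepsilon,\qquad \phi(y)=|S(y)|^{1/2}S(y).
$$

Since $S$ and $\chi$ commute with rotations, $p_i=R_i^\top S(s_i)$. The thrust acceleration of body $i$ is $\varepsilon^2(\phi(s_i)+d_i)$, where the *pointing error* is

$$
d_i=|p_i|^{1/2}R_i\big(|p_i|e_3-p_i\big).
$$

Its norm is $M(p_i)$, where $M(p)=|p|^{1/2}\big||p|e_3-p\big|$. Applying $\phi$ to each component of a tuple, we have

$$
\dot X=Y,\qquad \dot Y=-\varepsilon^2L\big(\phi(s)+d\big), \tag{4}
$$

$$
\varepsilon J_i\dot\xi_i=\varepsilon^2(J_i\xi_i)\times\xi_i+k_i\big(p_i-D(\xi_i)\big). \tag{5}
$$

Here $k_i=\frac{\bar\tau}2\sigma(|y|)/|y|$ at $y=p_i-D(\xi_i)$, with the ratio read as $1$ at $y=0$. On bounded sets of $\xi_i$, the scalar $k_i$ has a positive lower bound independent of $\varepsilon$.

Concavity of $\sigma$ gives the operator bound $|S'(y)|\le\sigma(|y|)/|y|\le1$. Hence $|\chi'(y)|\le2|S(y)|$, and

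$$
|\dot w_i|\le2\varepsilon^3|w_i|^{1/2}|Y_i|. \tag{6}
$$

Finally, put $N_i=\xi_i^\top J_i\xi_i/\lambda_{\max}(J_i)$, so that $c|\xi_i|^2\le N_i\le|\xi_i|^2$.

**Lemma 2.** Let $0<b\le2$, and suppose $|p_i|\le b$ on an interval starting at $t_0$. On that interval, $N_i\le\max\{N_i(t_0),4b\}$. If the interval is unbounded, then $N_i\le4b$ from some time on. If also $N_i(t_0)\le8$, that time is at most $t_0+Cb^{-1/2}$.

*Proof.* Whenever $N_i\ge4b$, equation (5) and Lemma 1(a) give

$$
\tfrac12\varepsilon\lambda_{\max}(J_i)\dot N_i\le k_i|\xi_i|\big(b-\tfrac12|\xi_i|^2\big)\le-\tfrac14k_iN_i^{3/2}.
$$

This proves the first claim and bounds $k_i$ below along the solution. Thus $N_i^{-1/2}$ grows at least linearly while $N_i\ge4b$. Its slope is at least $c$ when $N_i\le8$. ∎

### 3.3 Pointing on average, at every scale

**Lemma 3.** For every $\eta>0$ there is $\varepsilon_\eta>0$ with the following property. Let $\varepsilon\le\varepsilon_\eta$ and $0<r\le2$. If $\|p\|\le r$, $\|w\|\le r$ and $\max_iN_i\le4r$ on $[t,t']$, then

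$$
\varepsilon^2\int_t^{t'}\|d\|\le\eta\big(r+\varepsilon^2r^{3/2}(t'-t)\big). \tag{7}
$$

The essential point is that $\varepsilon_\eta$ does not depend on $r$.

*Proof.* We have $\dot p_i=\varepsilon p_i\times\xi_i+R_i^\top S'(s_i)\dot s_i$. By (6), the bound on $S'$, and $|Y_i|\le|s_i|+|w_i|$,

$$
|S'(s_i)\dot s_i|\le|\dot Y_i|+2\varepsilon^3|w_i|^{1/2}(|p_i|+|w_i|)\le C\varepsilon^2r^{3/2}.
$$

Fix $i$. Use the variables $p=p_i/r$ and $\xi=\xi_i/r^{1/2}$, and the time $r^{1/2}t$. Since $D$ has degree two, we obtain $|p|\le1$, $|\xi|\le C$, and

$$
\dot p=\varepsilon p\times\xi+O(\varepsilon^2),\qquad \varepsilon J_i\dot\xi=k(t)\big(p-D(\xi)\big)+O(\varepsilon^2),\qquad k(t)\ge c. \tag{8}
$$

All these bounds are uniform in $r$.

Fix $\theta\in(0,1)$ and take $h$ from Lemma 1(d). Let $\zeta:\mathbb R^3\to[0,1]$ be smooth and radial, zero near $0$, and equal to $1$ where $|p|^{3/2}\ge\theta$. Put $\tilde\xi=\xi-\Lambda(p)$ and

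$$
H=\zeta(p)\,|p|\,h(p/|p|),\qquad E=\tfrac12\zeta(p)\,\tilde\xi^\top J_i\tilde\xi.
$$

The function $H$ replaces the alignment term of [1]. Both $H$ and $E$ are smooth in $(p,\xi)$. On the bounded set under consideration, they and their first derivatives are bounded by a constant $C_\theta$.

The vector $p\times\xi$ is tangent to the sphere through $p$, and for $p\neq0$,

$$
p\times\xi=|p|^{3/2}F(p/|p|)+p\times\tilde\xi.
$$

Lemma 1(d) and the inequality $(1-\zeta)M\le2\theta$ therefore give

$$
\dot H\le\varepsilon\big(3\theta-M(p)\big)+C_\theta\varepsilon\zeta|\tilde\xi|+C_\theta\varepsilon^2.
$$

Next, $|\dot p|\le C\varepsilon$, and $|\Lambda(p)|$ is bounded below on the support of $\zeta$. By (8) and Lemma 1(b),

$$
\varepsilon\dot E\le-k\zeta\,\tilde\xi\cdot\big(D(\xi)-D(\Lambda(p))\big)+C_\theta\varepsilon^2\le-c_\theta\zeta|\tilde\xi|^2+C_\theta\varepsilon^2.
$$

Add the two inequalities and complete the square in $|\tilde\xi|$:

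$$
\frac d{dt}(H+\varepsilon E)\le\varepsilon\big(3\theta-M(p)\big)+C_\theta\varepsilon^2.
$$

Integrating and returning to the original variables gives

$$
\int_t^{t'}|d_i|\le\frac{C_\theta r}\varepsilon+(3\theta+C_\theta\varepsilon)\,r^{3/2}(t'-t).
$$

Sum over $i$, choose $\theta\le\eta/(6n)$, and then take $\varepsilon$ small. ∎

## 4. Three auxiliary estimates

Let $\mathcal R$ be the set of globally reachable nodes. It is strongly connected and no edge leaves it. We use three standard facts about the Laplacian of a rooted digraph.

- The kernel of $L$ consists of the tuples with equal components.
- There is a probability vector $\gamma$ with support $\mathcal R$ and $\gamma^\top L=0$.
- If the complement $\mathcal F$ of $\mathcal R$ is nonempty, its principal block $L_{\mathcal F}$ is a nonsingular M-matrix. Hence $QL_{\mathcal F}+L_{\mathcal F}^\top Q>0$ for some positive diagonal matrix $Q$ [10, Chapter 6].

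In particular, $\sum_i\gamma_iX_i=\sum_i\gamma_iY_i=0$.

**Lemma 4.** There are $q_1,\dots,q_n,c_0>0$ with the following property. Suppose $\sum_i\gamma_iz_i=0$ and $\psi_i=A_iz_i$, where each $A_i$ is symmetric positive semidefinite with $\lambda_{\max}(A_i)\le2\lambda_{\min}(A_i)$. Then

$$
\sum_iq_i\,\psi_i\cdot(L\psi)_i\ge c_0\|\psi\|^2.
$$

*Proof.* Let $\delta=\max_{i,j\in\mathcal R}|\psi_i-\psi_j|$. Since $\gamma^\top L=0$ and $\mathcal R$ is strongly connected,

$$
\sum_i\gamma_i\,\psi_i\cdot(L\psi)_i=\tfrac12\sum_{i,j}\gamma_ia_{ij}|\psi_i-\psi_j|^2\ge c\delta^2.
$$

The hypothesis gives $z_i\cdot\psi_i\ge\frac12|z_i||\psi_i|$. Suppose $|\psi_i|>2\delta$ for all $i\in\mathcal R$, and fix $j\in\mathcal R$. Then

$$
z_i\cdot\psi_j\ge|z_i|\big(\tfrac12|\psi_i|-\delta\big)>0\qquad(i\in\mathcal R),
$$

contradicting $\sum_i\gamma_iz_i=0$. So $|\psi_i|\le2\delta$ for some $i\in\mathcal R$, and hence $\|\psi_{\mathcal R}\|\le3\delta$.

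For the remaining nodes, Young's inequality gives

$$
\sum_{i\in\mathcal F}Q_{ii}\,\psi_i\cdot(L\psi)_i\ge c\|\psi_{\mathcal F}\|^2-C\|\psi_{\mathcal R}\|^2.
$$

Take $q_i=\gamma_i$ on $\mathcal R$ and $q_i=\theta Q_{ii}$ on $\mathcal F$, with $\theta>0$ small. ∎

Define

$$
\Delta=\max_{i,j}|X_i-X_j|,\qquad G=\varepsilon^6\sigma(\Delta)^2,\qquad \bar s=\sum_i\gamma_is_i=\sum_i\gamma_iw_i,\qquad z_i=s_i-\bar s.
$$

Since $X_i=\sum_j\gamma_j(X_i-X_j)$, we have $\|X\|\le\Delta\le2\|X\|$. Consequently,

$$
|\bar s|\le\|w\|\le G\le4\varepsilon^6. \tag{9}
$$

**Lemma 5.** For almost every $t$, $\ \dot\Delta\le-G/8+2\|z\|$.

*Proof.* The function $\Delta$ is locally Lipschitz. Consider a time $t>0$ at which it is differentiable. If $\Delta=0$, then $\dot\Delta=G=0$. Otherwise choose a maximizing pair $i,j$ and put $\nu=(X_i-X_j)/\Delta$. Since $Y_i=\bar s+z_i-w_i$,

$$
\dot\Delta=\nu\cdot(Y_i-Y_j)\le2\|z\|-\nu\cdot w_i+\nu\cdot w_j.
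$$

The numbers $\nu\cdot X_i$ and $-\nu\cdot X_j$ sum to $\Delta$, and each is at most $\Delta$. So both are nonnegative, and by symmetry we may assume $\nu\cdot X_i\ge\Delta/2$. Then $\nu\cdot w_j\le0$, and concavity of $\sigma$ gives

$$
\nu\cdot w_i=\varepsilon^6\sigma(|X_i|)^2\,\frac{\nu\cdot X_i}{|X_i|}\ge\tfrac12\varepsilon^6\sigma(\Delta/2)^2\ge G/8.\qquad∎
$$

**Lemma 6.** Let $B$ be a $C^1$ function on an interval starting at $0$, and let $a,b>0$. Suppose $\dot B\le-2a+f$ wherever $B>b$, and $\int_t^{t'}f\le b+a(t'-t)$ on every subinterval. Then

$$
B(t)\le\max\{B(0)-at,\,b\}+b.
$$

*Proof.* Assume $B(t)>b$. If $B>b$ throughout $[0,t]$, integrate from $0$. Otherwise integrate from the last time at which $B=b$. ∎

## 5. Proof of Theorem 1

Define

$$
\rho=\max\{\|Y\|,\,G,\,N_1,\dots,N_n\}.
$$

The quantities $\Delta$ and $\|Y\|$ are comparable to $\max|x_i-x_j|$ and $\max|v_i-v_j|$, respectively. Thus, for fixed $\varepsilon$, $\rho$ tends to zero exactly when $\operatorname{err}$ does.

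Let $\Phi(y)=\int_0^{|y|}\sigma(t)^{3/2}dt$. This function is positive definite and proper, and $\nabla\Phi=\phi$.

### 5.1 Halving the error

**Proposition 7.** There is $K\ge8$ such that the following holds for all sufficiently small $\varepsilon$. If $0<\ell\le1/K$ and $\rho(0)\le\ell$, then:

(i) $\rho(t)\le4K\ell$ for all $t\ge0$;

(ii) $\rho(t)\le\ell/2$ for all sufficiently large $t$;

(iii) if $4\ell\le\varepsilon^6$, the bound in (ii) holds for all $t\ge C\varepsilon^{-3}\ell^{-1/2}$.

*Proof.* **Step 1: a Lyapunov function for $z$.** For $\|s\|\le1$, set

$$
B=\sum_iq_i\big(\Phi(s_i)-\Phi(\bar s)-\phi(\bar s)\cdot z_i\big),\qquad \psi_i=\phi(s_i)-\phi(\bar s).
$$

On the unit ball, $\phi'(y)$ is symmetric with eigenvalues between $|y|^{1/2}$ and $\frac32|y|^{1/2}$. Hence Lemma 4 applies, with $A_i=\int_0^1\phi'(\bar s+tz_i)\,dt$.

For any $y,y'\in\mathbb R^3$, projection onto the direction of $y'$ gives

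$$
\int_0^1|y+ty'|^{1/2}dt\ge|y'|^{1/2}\min_{t_*\in\mathbb R}\int_0^1|t-t_*|^{1/2}dt\ge\tfrac13|y'|^{1/2}.
$$

Therefore $|\psi_i|\ge\frac13|z_i|^{3/2}$. The $i$-th bracket in $B$ equals $\int_0^1z_i\cdot(\phi(\bar s+tz_i)-\phi(\bar s))\,dt$. The same estimates thus give constants $0<c_1\le C_1$ with

$$
c_1\|z\|^{5/2}\le B\le C_1\|s\|^{1/2}\|z\|^2. \tag{10}
$$

Fix $K\ge8$ with $c_1(K/4)^{5/2}\ge24C_1$, and put $r=K\ell\le1$. Let $I$ be the maximal interval starting at $0$ on which

$$
\|s\|\le r,\qquad G\le4\ell. \tag{11}
$$

Initially $\|s\|\le2\ell$, $\|z\|\le4\ell$ and $G\le\ell$. So both inequalities in (11) are strict at $0$, and $B(0)\le23C_1\ell^{5/2}$.

On $I$ we have $\|p\|,\|w\|\le r$ and $\|Y\|\le2r$. Lemma 2 gives $N_i\le4r$. Hence Lemma 3 applies on every bounded subinterval of $I$.

**Step 2: velocities.** Differentiation gives

$$
\dot B=\sum_iq_i\big(\psi_i\cdot\dot s_i-z_i\cdot\phi'(\bar s)\dot{\bar s}\big),\qquad \dot s=-\varepsilon^2L(\psi+d)+\dot w.
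$$

On $I$ we have $\|\psi\|\le2r^{3/2}$, and (6) gives $|\dot{\bar s}|\le\|\dot w\|\le4\varepsilon^3r^{3/2}$. By Lemma 4,

$$
\dot B\le-c\varepsilon^2\|z\|^3+f,\qquad f=C\varepsilon^2\ell^{3/2}\|d\|+C\varepsilon^3\ell^3.
$$

Put $b=\frac12c_1(\ell/512)^{5/2}$. Where $B>b$, (10) gives $\|z\|\ge c\ell$. There we have $\dot B\le-2a+f$, with $a=\alpha\varepsilon^2\ell^3$ and $\alpha>0$ independent of $\varepsilon$ and $\ell$.

By (7),

$$
\int_t^{t'}f\le C\eta\,\ell^{5/2}+C(\eta+\varepsilon)\,\varepsilon^2\ell^3(t'-t).
$$

Choose $\eta$, and then $\varepsilon$, so small that the right side is at most $b+a(t'-t)$. These choices do not depend on $\ell$.

Lemma 6 gives $B\le24C_1\ell^{5/2}$ on $I$. It also gives $B\le2b$ for $t\in I$ with

$$
t\ge t_0:=23C_1\alpha^{-1}\varepsilon^{-2}\ell^{-1/2}.
$$

By (9), (10) and the choice of $K$,

$$
\|s\|\le\tfrac r4+4\ell\le\tfrac34r\ \text{ on }I,\qquad \|z\|\le\tfrac\ell{512}\ \text{ on }I\cap[t_0,\infty). \tag{12}
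$$

**Step 3: positions.** On $I$, the function $\sqrt G=\varepsilon^3\sigma(\Delta)$ grows at rate at most $2\varepsilon^3\|Y\|\le4\varepsilon^3r$. Hence $\sqrt G\le(1+C\varepsilon)\sqrt\ell$ on $I\cap[0,t_0]$. For small $\varepsilon$, this gives $G\le2\ell$ there.

On $I\cap[t_0,\infty)$, Lemma 5 and (12) give, almost everywhere,

$$
\dot\Delta\le-\ell/256\quad\text{whenever }G\ge\ell/16. \tag{13}
$$

Since $G$ is an increasing function of $\Delta$, we have $G\le2\ell$ throughout $I$. Together with (12), this shows that neither inequality in (11) can become an equality. So $I=[0,\infty)$, and the bounds at the end of Step 1 prove (i).

**Step 4: contraction.** By (13), $G\le\ell/16$ for all $t\ge t_1:=t_0+256\Delta(t_0)/\ell$. For these times, (9) and (12) give $\|s\|\le\ell/8$ and $\|Y\|\le\ell/2$. Lemma 2 then gives $N_i\le\ell/2$ for $t\ge t_1+C\ell^{-1/2}$. This proves (ii).

If $4\ell\le\varepsilon^6$, then $\sigma(\Delta(t_0))\le1$. Hence $\Delta(t_0)=\varepsilon^{-3}\sqrt{G(t_0)}\le2\varepsilon^{-3}\sqrt\ell$, which proves (iii). ∎

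### 5.2 Every solution reaches the contracting region

**Proposition 8.** For all sufficiently small $\varepsilon$, every solution eventually satisfies $\rho\le1/K$.

*Proof.* By Lemma 2 with $b=2$, eventually all $N_i\le8$. Shift the time origin to such a time. Since $\|p\|\le2$ and $\|w\|\le4\varepsilon^6\le2$, Lemma 3 applies from then on with $r=2$, however large $X$ and $Y$ are.

Let $B_0=\sum_iq_i\Phi(Y_i)$. Each $\phi(Y_i)$ is a nonnegative multiple of $Y_i$, so Lemma 4 applies to $Y$ and $\phi(Y)$. The map $\phi$ is bounded and globally Lipschitz. Therefore (4) and (9) give

$$
\dot B_0\le-c_0\varepsilon^2\|\phi(Y)\|^2+f,\qquad f=C\varepsilon^2(\varepsilon^6+\|d\|).
$$

Choose $b>0$ so that $B_0\le2b$ implies $\|Y\|\le1/(8K)$. Choose $\alpha>0$ so that $B_0>b$ implies $c_0\|\phi(Y)\|^2\ge2\alpha$. By (7),

$$
\int_t^{t'}f\le C\eta+C(\eta+\varepsilon^6)\,\varepsilon^2(t'-t).
$$

Take $\eta$ and then $\varepsilon$ small, independently of the solution. Lemma 6 applies with $a=\alpha\varepsilon^2$, so eventually $\|Y\|\le1/(8K)$.

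Require also $4\varepsilon^6\le1/(8K)$. Then $G\le1/(8K)$ always, and eventually $\|p\|\le1/(4K)$. By Lemma 2, eventually all $N_i\le1/K$. ∎

### 5.3 Conclusion

Fix $\varepsilon$ small enough for Propositions 7 and 8, and such that $2^{3/2}m_i\varepsilon^2\le\bar u$ for all $i$. The input bounds then follow from (2). Proposition 7(i) gives stability. Proposition 8 and repeated use of Proposition 7(ii) give $\rho(t)\to0$ along every solution.

For the rate, let $\ell_0=\min\{1/K,\varepsilon^6/4\}$ and first suppose $\rho(0)\le\ell_0$. With $C$ from Proposition 7(iii), define

$$
\ell_k=2^{-k}\ell_0,\qquad T_0=0,\qquad T_{k+1}=T_k+C\varepsilon^{-3}\ell_k^{-1/2}.
$$

Then $\rho(T_k)\le\ell_k$ and $T_{k+1}\le4C\varepsilon^{-3}\ell_k^{-1/2}$. For $t>0$ in $[T_k,T_{k+1}]$, it follows that

$$
\rho(t)\le4K\ell_k\le C'\varepsilon^{-6}t^{-2}. \tag{14}
$$

The variables $(X,Y,R,\omega)$, with $X,Y$ in the range of $L$, form an autonomous system. In these variables the set $\{\operatorname{err}\le A\}$ is compact. Every solution enters the open set $\{\rho<\ell_0\}$. By continuous dependence and compactness, the first entry times from $\{\operatorname{err}\le A\}$ are bounded, and so are the states before entry.

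Hence (14) gives $\rho(t)=O((1+t)^{-2})$, uniformly on $\{\operatorname{err}(0)\le A\}$. Finally, $\|Y\|\le\rho$, $|\omega_i|\le C\sqrt\rho$, and $\Delta\le\varepsilon^{-3}\sqrt\rho$ once $\rho\le\varepsilon^6$. These give the stated rates. ∎

## 6. Proof of Theorem 2

**Part 1.** This is the standard argument, as in [11]. A digraph that is not rooted has two disjoint nonempty sets of nodes with no outgoing edges. Each set evolves autonomously. Translating the initial positions in the first set by a nonzero vector translates its whole motion and leaves the motion of the second unchanged. Rendezvous cannot occur from both initial states.

**Part 2.** Start with equal positions and zero angular velocities. Take $R_1e_3=e_3$, $R_2e_3=-e_3$, $v_1=\delta e_3$ with $\delta>0$, and all other velocities zero. Then $\operatorname{err}(0)=\delta$. We claim that

$$
\int_0^\infty\operatorname{err}(t)\,dt\ge\pi/2. \tag{15}
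$$

Otherwise each thrust axis turns through a total angle less than $\pi/2$. Thus $e_3\cdot R_1e_3>0>e_3\cdot R_2e_3$ at all times. Since $u_1,u_2\ge0$, the quantity $e_3\cdot(v_1-v_2)$ is nondecreasing. Then $\operatorname{err}\ge\delta$ forever, which contradicts finiteness of the integral.

By stability, $\operatorname{err}(t)\to0$ for each $t$ as $\delta\to0$. If an integrable bound $\beta$ existed, dominated convergence would contradict (15). ∎

## 7. Proof of Theorem 3

Here the spin rate has degree zero in the rendezvous error and the thrust has degree one. Averaging over a persistent rotational motion was used for unicycles in [11]. The angle between $e_*$ and $e_3$ is the "magic angle" of nuclear magnetic resonance. Constants in this section do not depend on $\Omega$ or on the initial state.

We work modulo tuples with equal components, with any fixed norm on the quotient. Moreau's theorem [12, Theorem 1] states that, for bounded piecewise continuous weights satisfying our connectivity condition, $\dot y=-L(t)y$ is uniformly exponentially stable on this quotient. Thus its transition operator has norm at most $C_0e^{-\lambda(t-t_0)}$, with $C_0\ge1$ and $\lambda>0$. Fix $0<\kappa\le\lambda/(12C_0)$.

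Put $\hat x=\kappa x$, $y=v+\kappa x$, $P=3e_3e_3^\top-I$ and $\mathcal P(t)=\operatorname{diag}(R_iPR_i^\top)$. Under (3),

$$
\dot{\hat x}=\kappa(y-\hat x),\qquad \dot y=-Ly+\kappa(y-\hat x)-\mathcal PLy.
$$

Write this as $\dot Z=(\mathsf A(t)+\mathsf E(t))Z$, where $Z=(\hat x,y)$ and $\mathsf E$ is the term containing $\mathcal P$. Both matrices are uniformly bounded, and $|Z|$ is comparable to $\mathcal E$.

**The unperturbed system.** For a solution of $\dot Z=\mathsf AZ$, let $U$ and $V$ be the suprema of $e^{\kappa(t-t_0)/2}|\hat x|$ and $e^{\kappa(t-t_0)/2}|y|$ over a bounded interval starting at $t_0$. Variation of constants gives

$$
U\le|\hat x(t_0)|+2V,\qquad V\le C_0|y(t_0)|+\tfrac16(U+V).
$$

Hence $U+V\le C|Z(t_0)|$. We may therefore fix $T_*$ such that the transition operator of $\mathsf A$ has norm at most $1/4$ over every interval of length $T_*$.

**The perturbation has small integrals.** Let $P_\theta=e^{\theta e_*^\times}Pe^{-\theta e_*^\times}$. Its mean over $[0,2\pi]$ is symmetric and commutes with rotations about $e_*$. So the mean has the form $\alpha I+\beta e_*e_*^\top$. Since $\operatorname{tr}P=0$ and $e_*^\top Pe_*=0$, we get $\alpha=\beta=0$. Integration by parts now shows that

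$$
Q=\frac1{2\pi}\int_0^{2\pi}\theta P_\theta\,d\theta\quad\text{satisfies}\quad e_*^\times Q-Qe_*^\times=P.
$$

Under (3), $\omega_i(t)-\Omega e_*=e^{-t}(\omega_i(0)-\Omega e_*)$. This has norm at most $1$ for $t\ge t_*:=\log(1+A)$. For such $t$,

$$
\frac d{dt}(R_iQR_i^\top)=\Omega R_iPR_i^\top+O(1).
$$

Thus $\big|\int_t^{t'}\mathcal P\big|\le C/\Omega$ whenever $t_*\le t\le t'\le t+T_*$. Since $L$ is bounded and has uniformly bounded variation on these intervals, Stieltjes integration by parts gives

$$
|\mathsf K(t')|\le C/\Omega,\qquad\text{where }\mathsf K(t')=\int_t^{t'}\mathsf E.
$$

**Contraction.** On $[t,t+T_*]$, the variable $\tilde Z=(I-\mathsf K)Z$ satisfies

$$
\dot{\tilde Z}=\mathsf A\tilde Z+\big(\mathsf A\mathsf K-\mathsf K(\mathsf A+\mathsf E)\big)Z.
$$

Also $|Z|\le C|Z(t)|$ on this interval. Variation of constants gives, for large $\Omega$,

$$
|Z(t+T_*)|\le\big(\tfrac14+C/\Omega\big)|Z(t)|\le\tfrac12|Z(t)|.
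$$

On $[0,t_*]$, the norm of $Z$ grows by at most a factor $e^{Ct_*}=(1+A)^C$. Iterating the last inequality proves the theorem, with $\mu=(\log2)/T_*$. ∎

## 8. Scope

As in [2], the sensors cannot detect $g$, so only relative motion is controlled, and collisions are ignored. The threshold on $\varepsilon$ is not computed explicitly. Theorem 1 assumes a fixed digraph, while Theorem 3 uses reversible, unbounded thrust. I do not claim a result that combines switching graphs with bounded one-sided thrust.
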